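\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Nearest particle systems with critical value one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a nearest particle system on $\Z$, particles die at rate one and are born inside the gaps between consecutive particles. If every gap containing a vacant site gives birth at total rate $\lambda$, survival requires $\lambda>1$. Mountford proved that this is sufficient when births are uniform in the gap. We characterize the systems for which it is sufficient, among those whose rates converge near the ends of a long gap and which cut a long gap into two macroscopic pieces at a positive rate. No attractiveness, symmetry or reversibility is assumed. In particular, the centered birth system has critical value one. The result follows from a survival criterion in terms of the mean lifetime of the finite system. We also show that the hypothesis on macroscopic pieces cannot be removed.
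\end{abstract}

\bigskip
\noindent{\footnotesize Keywords: nearest particle system; long-range contact process; critical value\\
MSC numbers: 60K35, 82C22}

\section{Introduction}

\subsection{Models and Results}

\noindent Let $\Omega$ be the set of subsets of $\Z$ that are unbounded above and below. The points of $\eta\in\Omega$ are called \emph{particles}. The interval $[x,y]$ between two consecutive particles is a \emph{gap} of length $y-x$. Given non-negative numbers $(\beta(l,r))_{l,r\geq1}$, the \emph{nearest particle system} $(\eta_t)_{t\geq0}$ is the Markov process on $\Omega$ in which:
\begin{itemize}
\item each particle dies at rate $1$;
\item a vacant site becomes occupied at rate $\beta(l,r)$, where $l$ and $r$ are its distances to the nearest particles on the left and on the right.
\end{itemize}
The total birth rate in a gap of length $n$ is $b(n)=\sum_{l=1}^{n-1}\beta(l,n-l)$. We consider three hypotheses.
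\begin{itemize}
\item[(H1)] $B:=\sup_n b(n)<\infty$.
\item[(H2)] For each $l$, the limits $\beta(l,\infty)=\lim_{r\to\infty}\beta(l,r)$ and $\beta(\infty,l)=\lim_{r\to\infty}\beta(r,l)$ exist.
\item[(H3)] There are $\varepsilon,c_*>0$ and $n_*$ such that $\sum_{\varepsilon n\leq l\leq(1-\varepsilon)n}\beta(l,n-l)\geq c_*$ for all $n\geq n_*$.
\end{itemize}

For a translation invariant initial law, let $\rho(t)=P(0\in\eta_t)$. The system \emph{dies out} if $\rho(t)\to0$ for every such law. It \emph{survives} if $\inf_t\rho(t)>0$ when $\eta_0=\Z$ and, in addition, it has a translation invariant stationary distribution on $\Omega$. We write $G_t$ for the length of the gap of $\eta_t$ that contains the point $o=1/2$.

Our criterion involves two numbers. The first is
\begin{equation}
m=\liminf_{n\to\infty}b(n)-\sum_{l\geq1}\big(\beta(l,\infty)+\beta(\infty,l)\big),
\end{equation}
the rate at which a long gap gives birth far from both of its ends. Under (H3), $m\geq c_*$. The second comes from the \emph{finite system}, the Markov chain on finite subsets of $\Z$ with the same rates, where $l$ or $r$ may now be infinite and $\emptyset$ is absorbing. Let $\tau\in[1,\infty]$ be its mean extinction time when it starts from one particle.

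\begin{theorem}\label{t1}
Assume \emph{(H1)--(H3)}. If $m\tau>1$, then the system survives. Moreover, if $\eta_0=\Z$, then $\sup_t E[G_t^a]<\infty$ for every $a\geq1$.
\end{theorem}

The classical setting is that of a constant total birth rate:
\begin{equation}\label{const}
\beta(l,r)=\lambda\,\pi_{l+r}(l),
\end{equation}
where $\lambda>0$ and each $\pi_n$, $n\geq2$, is a probability measure on $\{1,\dots,n-1\}$. We call $\pi=(\pi_n)$ the \emph{shape}. Hypotheses (H2) and (H3) depend only on the shape. The next result identifies the shapes with critical value one.

\begin{theorem}\label{t2}
Let $\pi$ be a shape satisfying \emph{(H2)} and \emph{(H3)}. If
\begin{equation}\label{escape}
\lim_{n\to\infty}\big(\pi_n(l)+\pi_n(n-l)\big)=0\quad\text{for every }l\geq1,
\end{equation}
then the system survives for all $\lambda>1$ and dies out for all $\lambda\leq1$. If \eqref{escape} fails, then there is $\lambda_0>1$ such that the system dies out for all $\lambda<\lambda_0$.
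\end{theorem}

The first case contains the uniform shape. It also contains the \emph{centered} shape $\pi_n=\frac12(\delta_{\lfloor n/2\rfloor}+\delta_{\lceil n/2\rceil})$, which is not attractive. More generally, $\pi_n$ may be the law of $\lceil(n-1)U\rceil$ for any random variable $U$ with values in $(0,1)$.

Under \eqref{escape} we have $\tau=1$. The constant in Theorem~\ref{t1} is also the right one in a family with $\tau>1$. Let $\mu_c\geq1$ be the critical infection rate of the contact process on $\Z$, and let $\tau(\mu)$ be its mean extinction time from one particle at infection rate $\mu$.

\begin{theorem}\label{t3}
Let $\mu<\mu_c$, let $\pi$ be a shape satisfying \emph{(H3)} and \eqref{escape}, and let
\[
\beta(l,r)=\mu\big(\ind_{\{l=1\}}+\ind_{\{r=1\}}\big)+m\,\pi_{l+r}(l)\ind_{\{l+r\geq N\}}.
\]
If $m\tau(\mu)>1$, the system survives for every $N$. If $m\tau(\mu)<1$, it dies out for all large $N$.
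\end{theorem}

One might expect \eqref{escape} alone to force critical value one, since it makes a sparse configuration behave for a long time like a branching process. This is false.

\begin{theorem}\label{t4}
For every $\lambda<2\mu_c$ there is a symmetric shape satisfying \eqref{escape} for which the system \eqref{const} dies out.
\end{theorem}

Thus (H3) cannot be dropped from Theorems~\ref{t1} and~\ref{t2}. We do not determine how far it can be weakened. Outside Theorem~\ref{t2}, we do not claim that $m\tau>1$ is necessary for survival.

\subsection{Related Works}

\noindent Nearest particle systems were introduced by Spitzer~\cite{Sp}, and Chapter~VII of Liggett's book~\cite{Li} is the standard reference. The reversible ones are closely tied to renewal measures and their critical points are explicit; see Griffeath--Liggett~\cite{GL}. Without reversibility, exact critical values are rare. The contact process is the case $\pi_n=\frac12(\delta_1+\delta_{n-1})$ of \eqref{const}, with infection rate $\lambda/2$. Holley--Liggett~\cite{HL} proved that it survives for $\lambda>4$, and Bramson--Gray~\cite{BG} obtained survival at large birth rates for long-range versions.

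Liggett asked whether a system with constant total birth rate can survive when $\lambda$ is arbitrarily close to one. Bramson~\cite{Br} constructed examples for each $\lambda>1$. Mountford~\cite{Mo} then proved that the uniform system, which is attractive, has critical value one. His theorem is the closest to ours, and the comparison of a sparse system with a supercritical branching process is the idea behind this line of work. We do not claim that idea, and we have not examined which other shapes his proof could be adapted to. To our knowledge, the characterization in Theorem~\ref{t2}, the criterion $m\tau>1$ and Theorem~\ref{t4} are new.

We use one result on the contact process $(\xi_t)$ started from $\{0\}$: if $\mu<\mu_c$, then $P(\xi_t\neq\emptyset)$ decays exponentially~\cite[Chapter VI, Section 3]{Li}. Since $|\xi_t|-1$ is dominated by a Poisson variable of mean $2\mu t$, the Cauchy--Schwarz inequality gives constants $C,c>0$ such that
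\begin{equation}\label{cp}
E|\xi_t|\leq Ce^{-ct}.
\end{equation}

\subsection{Outline of the paper}

\noindent Section~\ref{s2} deals with survival. Subsection~\ref{s21} contains the comparison with a branching process, and Theorem~\ref{t1} is proved in Subsection~\ref{s22}. Theorems~\ref{t2}, \ref{t3} and~\ref{t4} are proved in the three subsections of Section~\ref{s3}.

\section{The survival criterion}\label{s2}

\noindent We construct the process from independent Poisson marks. Each site has \emph{death marks} at rate $1$, and \emph{birth marks} at rate $B$ carrying uniform labels in $[0,B]$. A birth mark at a vacant site creates a particle if its label is at most the current value of $\beta(l,r)$. For each $T$, almost surely infinitely many initial particles on each side have no death mark in $[0,T]$. They divide $\Z$ into finite intervals that evolve separately up to time $T$, so the process is well defined and stays in $\Omega$.

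In place of attractiveness we use the fact that particles shield the sites between them. For a finite set $A$, the \emph{closed system} $(\zeta^A_t)$ starts from $A$ and uses the same marks, but allows no births outside its current hull $[\min\zeta^A_t,\max\zeta^A_t]$. This hull can only shrink.

A \emph{packet} of a configuration is a non-empty intersection of it with a bounded interval. If $A$ is a packet of $\eta_0$, induction over the marks in the hull of $A$ shows that
\begin{equation}\label{shield}
\zeta^A_t\text{ is a packet of }\eta_t\text{ as long as it is non-empty.}
\end{equation}
The same holds for a packet of a closed system. Packets with disjoint hulls have independent closed systems.

\begin{proposition}\label{p}
Assume \emph{(H1)}, \emph{(H2)}, $m>0$ and $m\tau>1$. There is $p>0$ such that, for every $T>0$, there is $K(T)$ with
\[
P(\zeta^A_T\neq\emptyset)\geq p\quad\text{whenever }\diam A\geq K(T).
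\]
\end{proposition}

It is essential that $p$ does not depend on $T$. This will give us as much time as we need to cut a long gap into pieces while its two sides stay occupied.

\subsection{Proof of Proposition~\ref{p}}\label{s21}

\noindent\textbf{Clusters and their values.} Fix $L\in\N$. For a finite set $C$, let $V(C)$ be the mean time until the finite system started from $C$ is empty or has diameter larger than $L$. In particular, $V(C)=0$ if $C=\emptyset$ or $\diam C>L$. Up to translation only finitely many other sets remain, so $V^*:=\max V<\infty$. If $\mathcal{A}$ is the generator of the finite system, then
\begin{equation}\label{gen}
\mathcal{A}V(C)=-1\quad\text{for }C\neq\emptyset,\ \diam C\leq L.
\end{equation}
The finite system does not explode, so $v:=V(\{0\})$ increases to $\tau$ as $L\to\infty$. Choose $L$ with $mv>1$. Then choose $\kappa\in(0,m/2]$ such that
\[
\gamma:=(m-\kappa)v-1-2\kappa V^*>0.
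\]

Let $K_0=L+1$. By (H2) and the definition of $m$, we can choose $K_{i+1}\geq2K_i$ recursively so that, for all $n\geq K_{i+1}$,
\begin{gather}
\sum_{l<K_i}\Big(|\beta(l,n-l)-\beta(l,\infty)|+|\beta(n-l,l)-\beta(\infty,l)|\Big)\leq\kappa,\label{near}\\
\sum_{K_i\leq l\leq n-K_i}\beta(l,n-l)\geq m-\kappa.\label{far}
\end{gather}

An \emph{$i$-cluster} of a finite set $A$ is a packet of diameter at most $L$ that has, on each side, a finite gap of $A$ of length at least $K_i$. Distinct $i$-clusters are disjoint, because $K_i>L$. Let $W_i(A)$ be the sum of $V(C)$ over the $i$-clusters $C$ of $A$. Denote the jump rates of the closed system by $q(A,A')$.

\begin{lemma}\label{l1}
There are $\theta,w>0$ such that, for every $i\geq0$ and every finite $A$ with $W_{i+1}(A)\geq w$,
\[
\sum_{A'}q(A,A')\big(e^{-\theta W_i(A')}-e^{-\theta W_{i+1}(A)}\big)\leq0.
\]
\end{lemma}

\begin{proof}
In this proof, ``cluster'' means $(i+1)$-cluster of $A$. Let $H$ be their number. To each transition $A\to A'$ we assign a number $\Delta\leq W_i(A')-W_{i+1}(A)$.
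\begin{enumerate}
\item A birth or death at distance less than $K_i$ from the hull of a cluster $C$ turns $C$ into a set $C'$. There is only one such $C$, since $K_{i+1}\geq2K_i$. The other clusters are $i$-clusters of $A'$, and so is $C'$ unless $V(C')=0$. Take $\Delta=V(C')-V(C)$.
\item A birth in a gap adjacent to a cluster, at distance at least $K_i$ from both ends, creates a new $i$-cluster with one particle. All the clusters are $i$-clusters of $A'$. Take $\Delta=v$.
\item The death of $\min A$ or of $\max A$ deprives at most one cluster of an adjacent gap. Take $\Delta=-V^*$.
\item After any other transition, all the clusters are $i$-clusters of $A'$. Take $\Delta=0$.
\end{enumerate}

Compare the transitions of type 1 at $C$ with those in \eqref{gen}. Deaths and interior births have the same rates. For exterior births at distance less than $K_i$, the rates differ by at most $2\kappa$ in total, by \eqref{near}. The remaining births in \eqref{gen} make the diameter larger than $L$, so their terms are negative. Hence these transitions contribute at least $-1-2\kappa V^*$ to $\sum q\Delta$.

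By \eqref{far}, the gap to the right of $C$ contributes at least $(m-\kappa)v$ through type 2. Summing over $C$ and adding type 3, we obtain
\[
\sum q\Delta\geq\gamma H-2V^*.
\]
Also $|\Delta|\leq V^*$, and types 1--3 have total rate at most $\Lambda H+2$, where $\Lambda=(L+2)(1+B)$. Let $\theta=\min\{1/V^*,\gamma/(2\Lambda V^{*2})\}$. Since $e^{-x}\leq1-x+x^2$ for $|x|\leq1$,
\[
\sum q\,(e^{-\theta\Delta}-1)\leq-\theta(\gamma H-2V^*)+\theta^2V^{*2}(\Lambda H+2)\leq-\theta\Big(\frac{\gamma H}{2}-4V^*\Big).
\]
As $W_{i+1}(A)\leq HV^*$, we may take $w=8V^{*2}/\gamma$.
\end{proof}

\noindent\textbf{Starting from one long gap.} Fix an integer $s$ with $sv\geq w+1/\theta$. Let $J>s$ and $n\geq K_J$, and let $(Z_j)$ be the jump chain of the closed system started from $\{0,n\}$. Before the $j$-th jump there are at most $j+1$ particles, so the total jump rate is at most $(1+B)(j+1)$.

Require that, for $j=1,\dots,s$, the $j$-th jump is a birth in the rightmost gap at distance at least $K_{J-j}$ from both ends. By \eqref{far}, this has probability at least
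\[
p_0=\prod_{j=1}^s\frac{m}{2(1+B)(j+1)},
\]
which does not depend on $J$. On this event $W_{J-s}(Z_s)=sv$.

By Lemma~\ref{l1}, the sequence $\exp(-\theta W_{J-j}(Z_j))$, $s\leq j\leq J$, stopped when $W_{J-j}(Z_j)<w$, is a supermartingale. The conditional probability that it is stopped is therefore at most $e^{-\theta(sv-w)}<1/2$. Thus $P(Z_J\neq\emptyset)\geq p_0/2$.

Given the jump chain, the time of the $J$-th jump dominates a sum of independent exponential variables with rates $(1+B)(j+1)$, $1\leq j\leq J$. Choose $J$ so that this sum exceeds $T$ with probability at least $1/2$. Then
\begin{equation}\label{pair}
P\big(\zeta_T^{\{0,n\}}\neq\emptyset\big)\geq p_0/4\quad\text{for all }n\geq K_J.
\end{equation}

\noindent\textbf{Starting from any wide set.} Suppose that $\diam A\geq K(T):=(4T+1)K_J$. Let $\sigma$ be the first time at which $\zeta^A$ has a gap of length at least $K_J$.

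Before $\sigma$, the diameter changes only when an extreme particle dies, and then it decreases by less than $K_J$. Such deaths occur at rate at most $2$. By Markov's inequality, with probability at least $1/2$ there are at most $4T$ of them up to time $T$. In that case either $\sigma\leq T$ or $\zeta^A_T\neq\emptyset$.

On $\{\sigma\leq T\}$, apply the strong Markov property, \eqref{shield} and \eqref{pair} to the two ends of the long gap. This gives the proposition with $p=p_0/8$.
\qed

\subsection{Proof of Theorem~\ref{t1}}\label{s22}

\noindent\textbf{Cutting a long gap.} The following lemma is where (H3) is needed.

\begin{lemma}\label{l2}
For all $\delta,\alpha\in(0,1)$ there are $T\in\N$ and $D_0$ with the following property. For every $D\geq D_0$ and every initial configuration, the probability that
\begin{itemize}
\item $\eta_t$ meets both $[o-D,o)$ and $(o+\delta D,o+D]$ for all $t\leq T$, and
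\item $\eta_T$ does not meet $(o,o+\delta D]$,
\end{itemize}
is at most $\alpha$. The same bound holds for the mirror image of this event about $o$.
\end{lemma}

\begin{proof}
Choose $Q$ with $(1-p)^Q\leq\alpha/2$. Let $h=\delta D/(8Q)$ and $z_i=o+(4i-2)h$ for $1\leq i\leq2Q$. Let $\ell_i=y-x$, where $x\leq z_i<y$ are consecutive particles. Call a configuration \emph{ready} if $\ell_i\leq h$ for all $i$. We take $D_0$ large enough that $h\geq n_*$.

Start from a configuration that meets the two intervals in the first item. Then $\ell_i\leq2D$ for all $i$. Until the configuration is ready, (H3) shows that some $\ell_i>h$ is multiplied by a factor at most $1-\varepsilon$ at rate at least $c_*$. The $\ell_i$ can increase only through the death of an end of one of these $2Q$ gaps, which has total rate at most $4Q$.

Choose $k$ with $(1-\varepsilon)^k\leq\delta/(16Q)$. In the absence of such deaths, $2Qk$ reductions make the configuration ready. By comparison with two independent Poisson processes, it becomes ready within one unit of time with probability at least
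\[
p_1=e^{-4Q}\,P\big(\mathrm{Poisson}(c_*)\geq2Qk\big),
\]
which does not depend on $D$. Choose $T$ with $(1-p_1)^T\leq\alpha/2$. By the Markov property at integer times, the probability that the first item holds and the configuration is never ready in $[0,T]$ is at most $\alpha/2$.

Now enlarge $D_0$ so that $2h\geq K(T)$. The $Q$ intervals $[z_{2i-1}-h,z_{2i}+h]$ are disjoint and lie in $(o,o+\delta D]$. At the first ready time, each of them contains a packet of diameter at least $2h$. By Proposition~\ref{p} and independence, the probability that all their closed systems die within time $T$ is at most $(1-p)^Q\leq\alpha/2$. Together with \eqref{shield}, this proves the bound. The same constants work for the mirror image.
\end{proof}

\noindent\textbf{The block construction.} Fix $a\geq1$ and write $\|\cdot\|$ for the $L^a$ norm. Choose first $M$, and then $\delta$ and $\alpha$, so that
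\begin{equation}\label{choice}
(12\delta M)^a+2\alpha(12M)^a+\sum_{k>M}2(1-p)^{k-1}(12k)^a\leq2^{-a}.
\end{equation}
Take $T$ and $D_0$ from Lemma~\ref{l2}, and an integer $R\geq\max\{D_0,K(T)\}$. We claim that, for every translation invariant initial law on $\Omega$,
\begin{equation}\label{contr}
\|G_T\|\leq\tfrac12\big(\|G_0\|+R\big).
\end{equation}

Divide $\Z$ into the blocks $(R(i-1),Ri]$, $i\in\Z$. Let $\cdots<i_{-1}<i_0\leq0<i_1<\cdots$ be the indices of the blocks that meet $\eta_0$, and put $g_j=i_{j+1}-i_j$. These indices form a stationary point process on $\Z$. Let $\varrho$ be its intensity and $E^0$ its Palm expectation, under which $(g_j)$ is a stationary sequence. The Palm inversion formula and H\"older's inequality give
\[
E[g_j^a]=\varrho\,E^0[g_0g_j^a]\leq\varrho\,E^0[g_0^{1+a}]=E[g_0^a].
\]
Moreover, $Rg_0\leq G_0+R$.

Starting from $o$, group the occupied blocks on each side in consecutive triples. This gives packets $A_1^+,A_2^+,\dots$ on the right and $A_1^-,A_2^-,\dots$ on the left. Their hulls are disjoint and their diameters exceed $R$. The first $k$ packets on both sides lie within distance $D_k=R(i_{3k}-i_{1-3k}+1)$ of $o$. By Minkowski's inequality,
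\begin{equation}\label{Dk}
\|D_k\|\leq6k\big(\|G_0\|+R\big),\qquad k\geq1.
\end{equation}

Let $\nu$ be the least $k$ such that, on each side, one of the first $k$ packets has a closed system alive at time $T$. Proposition~\ref{p} and \eqref{shield} give
\begin{equation}\label{nu}
P(\nu>k\mid\eta_0)\leq2(1-p)^k\qquad\text{and}\qquad G_t\leq2D_\nu\quad\text{for }t\leq T.
\end{equation}

\noindent\textbf{Moment bounds and conclusion.} Condition on $\eta_0$ and set $D=D_M\geq D_0$. Suppose that $\nu\leq M$ and that $\eta_T$ misses $(o,o+\delta D]$. Then, at time $T$, a surviving closed system on the right lies in $(o+\delta D,o+D]$. Its hull only shrinks, so its rightmost particle was in that interval at all earlier times. A surviving closed system on the left stays in $[o-D,o)$. Hence the event of Lemma~\ref{l2} occurs.

The same argument applies on the other side, so
\[
P(\nu\leq M,\ G_T>2\delta D_M\mid\eta_0)\leq2\alpha.
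\]
Combining this with \eqref{nu}, we get
\[
E[G_T^a\mid\eta_0]\leq(2\delta D_M)^a+2\alpha(2D_M)^a+\sum_{k>M}2(1-p)^{k-1}(2D_k)^a.
\]
Now \eqref{contr} follows from \eqref{Dk} and \eqref{choice}.

Let $\eta_0=\Z$. The law of $\eta_t$ is translation invariant, so iterating \eqref{contr} gives $\|G_{jT}\|\leq R$ for all $j$. Applying \eqref{Dk} and \eqref{nu} from time $jT$ bounds the intermediate times. Thus $\sup_t\|G_t\|<\infty$. By translation invariance and Jensen's inequality,
\[
\rho(t)=E[1/G_t]\geq1/E[G_t],
\]
so the density is bounded below.

It remains to find a stationary distribution. Take a weak limit point, in $\{0,1\}^\Z$, of the time averages of the laws of $\eta_t$. It is translation invariant, and the bound on $E[G_t]$ shows that it is concentrated on $\Omega$.

For a local function $f$, the map $\eta\mapsto E^\eta f(\eta_t)$ is continuous on $\Omega$. Indeed, two initial configurations that agree on a large window give the same value of $f(\eta_t)$ whenever the window contains, on each side of the support of $f$, a particle with no death mark in $[0,t]$. We may therefore pass to the limit in the time averages of both $f$ and this map, which shows that the limit point is stationary.
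\qed

\section{Critical values and extinction}\label{s3}

\noindent All initial laws in this section are translation invariant. Let $u_n(t)$ be the probability that $[0,n]$ is a gap of $\eta_t$. Then $\sum_nu_n=\rho$ and $\sum_nnu_n=1$.

\subsection{Proof of Theorem~\ref{t2}}

\noindent Under \eqref{escape} we have $m=\lambda$ and $\tau=1$, so Theorem~\ref{t1} gives survival for $\lambda>1$.

For every shape, each gap of length at least two gives birth at rate $\lambda$. Hence
\begin{equation}\label{ode}
\frac{d\rho}{dt}=(\lambda-1)\rho-\lambda u_1,
\end{equation}
and the system dies out for $\lambda<1$.

Let $1\leq\lambda\leq2$. Follow a gap of length at most $k$, passing at each birth inside it to one of the two pieces. Births occur at rate $\lambda$ until the length is one, and the two current ends die at total rate $2$. So, one unit of time later, the original gap contains a gap of length one with probability at least
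\[
c_k=e^{-2}P(\mathrm{Poisson}(1)\geq k).
\]
Distinct gaps produce distinct gaps of length one. Therefore
\begin{equation}\label{unit}
u_1(t+1)\geq c_k\sum_{n\leq k}u_n(t)\geq c_k\big(\rho(t)-1/k\big).
\end{equation}
If $\lambda=1$, then by \eqref{ode} the function $\rho$ is non-increasing and $u_1$ is integrable. By \eqref{unit}, $\lim_t\rho(t)\leq1/k$ for all $k$, and the system dies out.

Finally, suppose that \eqref{escape} fails. By (H2), there are $l$, $k>l$ and $c'>0$ such that the first birth in a gap longer than $k$ creates a piece of length $l$ with probability at least $c'$. Following that piece, we obtain $u_1(t+1)\geq c\rho(t)$ with $c=c'c_k$. Also $\rho(t+1)\leq e\rho(t)$ by \eqref{ode}. Thus, for $t\geq1$,
\[
\frac{d\rho}{dt}\leq\Big(\lambda-1-\frac ce\Big)\rho,
\]
and we may take $\lambda_0=1+c/e$.
\qed

\subsection{Proof of Theorem~\ref{t3}}

\noindent Realize the system with the usual graphical construction of the contact process, adding independent marks for the extra births. By additivity, $\eta_t$ is the union of the contact processes started from the initial particles and from the extra births. In the same way, the finite system contains a contact process, so $\tau\geq\tau(\mu)$. The first assertion now follows from Theorem~\ref{t1}.

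For the second assertion, let
\[
f_N(t)=E\big|\{y\in\xi_t:\xi_t\cap(y,y+N)=\emptyset\}\big|,\qquad F_N=\int_0^\infty f_N(t)\,dt.
\]
As $N\to\infty$, $f_N(t)$ decreases to $P(\xi_t\neq\emptyset)$. By \eqref{cp} and dominated convergence, $F_N\to\tau(\mu)$. Take $N$ with $mF_N<1$.

Let $x(t)=\sum_{n\geq N}u_n(t)$. Extra births occur with intensity $mx(t)$ per site. The left end of a gap of length at least $N$ belongs to one of the contact processes above, and there it is a point of the kind counted by $f_N$. Consequently
\[
x(t)\leq f_N(t)+m\int_0^tx(s)f_N(t-s)\,ds.
\]
Integrating over a finite time interval and letting its length grow, we get $\int_0^\infty x\leq F_N/(1-mF_N)$. In the same way,
\[
\rho(t)\leq E|\xi_t|+m\int_0^tx(s)\,E|\xi_{t-s}|\,ds,
\]
and the right side tends to zero by \eqref{cp}.
\qed

\subsection{Proof of Theorem~\ref{t4}}

\noindent Fix $\lambda<2\mu_c$. We use shapes $\pi_n=\frac12(\delta_{d(n)}+\delta_{n-d(n)})$ with $1\leq d(n)\leq n/2$, and we write $\rho_d$ for the corresponding density. Call $d$ \emph{contracting} if there is $T\geq1$ such that $\rho_d(T)\leq\rho(0)/4$ for every initial law.

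The function $d\equiv1$ gives the contact process with infection rate $\lambda/2$. It is contracting, by additivity and \eqref{cp}. We will increase $d$ one unit at a time, on longer and longer gaps, and show that this property is kept.

Let $\psi(y)=y/(1+y)$, which is increasing, concave and subadditive. Given $N$, put
\[
\Phi(t)=\sum_nu_n(t)\psi(n/N),\qquad\text{so that}\qquad\Phi\leq\min\{\rho,1/N\}.
\]

\begin{lemma}\label{l3}
Suppose that $d(n)=d'(n)$ for $n<N$, and let $C_T=4e^{(\lambda+1)T}$. For the same initial law,
\[
\rho_{d'}(T)\leq\rho_d(T)+C_T\Phi(0).
\]
\end{lemma}

\begin{proof}
Use the same marks for both systems. The initial particles with no death mark in $[0,T]$ divide the line into \emph{cells}. In a cell of length less than $N$ the two systems agree.

Given the death marks, a cell with $k$ initial gaps has on average at most $ke^{\lambda T}$ gaps at time $T$, by comparison with a Yule process. The indicator that its length is at least $N$ is bounded by $2\sum\psi(n/N)$, where $n$ runs over the lengths of its initial gaps. Finally, given $\eta_0$, the cell containing a specified gap has on average $2e^T-1$ initial gaps. Summing over the initial gaps per unit length gives the bound.
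\end{proof}

\begin{lemma}\label{l4}
Let $d\leq j$ be contracting. Define $d'(n)=d(n)$ for $n<N$ and $d'(n)=j+1$ for $n\geq N$. Then $d'$ is contracting for all large $N$.
\end{lemma}

\begin{proof}
Let $T$ be a time at which $d$ contracts. Below, $\rho$ and $\Phi$ refer to the system $d'$. Lemma~\ref{l3} gives
\begin{equation}\label{r1}
\rho(T)\leq\tfrac14\rho(0)+C_T\Phi(0).
\end{equation}

We now follow the sum of $\psi(n/N)$ over the gaps. A death never increases it, and a birth increases it by at most $(j+1)/N$. The expected number of births per site up to time $T$ is at most $e^{\lambda T}\rho(0)$.

Choose $\delta>0$ and $M\in\N$ with $\delta+1/M\leq1/(8C_T)$. Call an initial gap \emph{long} if its length is at least $\delta N$. Long gaps have density at least $\Phi(0)-\delta\rho(0)$. Those with no long gap among the next $M$ gaps have density at most $\rho(0)/M$.

Consider any other long gap, together with the next long gap and the gaps between them. With probability at least $c_0=c_0(M,\lambda)>0$, all the particles separating these gaps die before time $1$, and before any birth inside them or any death of their two outer ends. By subadditivity and concavity, these deaths decrease the sum by at least $2\psi(\delta)-\psi(2\delta)>0$. Different long gaps give disjoint sets of separating particles, so the decreases add up.

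With $c=c_0(2\psi(\delta)-\psi(2\delta))\in(0,1)$, which does not depend on $N$, we obtain
\[
\Phi(T)\leq\Phi(0)-c\Big(\Phi(0)-\frac{\rho(0)}{8C_T}\Big)+\frac{(j+1)e^{\lambda T}}{N}\rho(0).
\]
For large $N$ this gives
\begin{equation}\label{r2}
\Phi(T)\leq(1-c)\Phi(0)+\frac{c}{4C_T}\rho(0).
\end{equation}
Let $U=\Phi+c\rho/(2C_T)$. By \eqref{r1} and \eqref{r2},
\[
U(T)\leq\max\{1-c/2,\,3/4\}\,U(0).
\]
Since $\Phi\leq\rho$, the quantity $U$ lies between two constant multiples of $\rho$. Iterating the last inequality proves the lemma.
\end{proof}

Set $d_1\equiv1$ and $N_1=2$. Given a contracting $d_j\leq j$, choose $T_j$ such that $\rho_{d_j}(T_j)\leq1/j$ for every initial law. Then choose
\[
N_{j+1}>\max\{N_j,\,2(j+1),\,jC_{T_j}\}
\]
large enough for Lemma~\ref{l4}, and let $d_{j+1}$ be the resulting function.

The pointwise limit $d=\lim_jd_j$ tends to infinity, so its shape satisfies \eqref{escape}. It agrees with $d_j$ below $N_{j+1}$. By Lemma~\ref{l3},
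\[
\rho_d(T_j)\leq\frac1j+\frac{C_{T_j}}{N_{j+1}}\leq\frac2j
\]
for every initial law. By the Markov property, the same bound holds at all times $t\geq T_j$. Hence the system dies out.
\qed

\end{document}
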